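\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Asc}{Asc}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Maximal intricacy of locally interacting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, asymptotically in $k$, how intricate a system on $\Z^d$ with interactions of range $k$ can be. The answer is a max-flow min-cut theorem: the maximal intricacy is given by the ground state energy of the random field Ising model with coupling $(1+o(1))k/2$, and a typical shift of finite type achieves it. Consequently, for uniform weights, the distance to the absolute maximum is asymptotic to $1/(2k)$ on the line, is $\exp(-\Theta(k^{4/3}))$ in the plane, and is $\exp(-\Theta(k^d))$ for $d\ge3$. For $d\ge2$ the same orders hold for neural complexity and for topological intricacy.
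\end{abstract}

\maketitle

\section{Introduction}

The \emph{neural complexity} of G. Tononi, O. Sporns, and G. Edelman \cite{TSE} is the mutual information between a part of a system and the rest, averaged over all parts. It is designed to be large when small parts behave independently and yet the whole is tightly integrated. J. Buzzi and L. Zambotti \cite{BZ1,BZ2} classified the admissible ways of averaging, named the resulting functionals \emph{intricacies}, and found how fast their maxima grow with the size of the system. Their near-maximizers are uniform distributions on sparse random sets of configurations, in which every variable interacts with every other, and they asked whether high intricacy can be produced by local rules. K. Petersen and B. Wilson \cite{PW} carried intricacy over to dynamical systems. They searched numerically for the most intricate Markov measures of memory one and two, put the understanding of maximizing measures first among their questions, and proposed higher-dimensional shifts as a setting in which to see the effect of the geometry of the connections.

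In this paper we find the maximal intricacy of a system with interactions of range $k$, asymptotically in $k$, in every dimension and for every alphabet. Let $\mu$ be a shift-invariant measure on $\mathcal A^{\Z^d}$, measure information to the base $|\mathcal A|$, and let $\lambda$ be a probability measure on $[0,1]$ that is symmetric about $1/2$. With $\Lambda=\{0,\dots,L-1\}^d$, the intricacy of $\mu$ for the time-zero partition is
\begin{equation}\label{eq:int}
\Int_\mu=\lim_{L\to\infty}\frac1{|\Lambda|}\sum_{S\subset\Lambda}c_S\,I(x_S;x_{\Lambda\setminus S}),
\qquad c_S=\int p^{|S|}(1-p)^{|\Lambda\setminus S|}\,d\lambda(p).
\end{equation}
The \emph{uniform weights} $c_S=2^{-|\Lambda|}$ come from the point mass at $1/2$, and the \emph{neural weights} from Lebesgue measure. Intricacy never exceeds $I_{\max}=\int\min\{p,1-p\}\,d\lambda(p)$, which is $1/2$ in the first case and $1/4$ in the second.

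What keeps a local system away from $I_{\max}$ is a bottleneck. Where $S$ happens to be denser than its complement, the surplus information has to be shared with sites elsewhere, and only a limited amount can cross the boundary of a region. This suggests the quantity
\begin{equation}\label{eq:cut}
M(J)=\lim_{L\to\infty}\frac1{|\Lambda|}\sum_{S\subset\Lambda}c_S\,
\min_{V\subset\Lambda}\Big(|S\cap V|+|(\Lambda\setminus S)\setminus V|+J|\partial V|\Big),
\end{equation}
where $\partial V$ is the set of nearest-neighbor edges leaving $V$. It is the minimum cut per site in the network whose unit sources are the sites of $S$, whose unit sinks are the other sites, and whose lattice edges have capacity $J$. It is also the ground state energy of the Ising model with coupling $J$ in a two-valued random field.

The main results (Theorems \ref{thm:upper} and \ref{thm:lower}) show that this bottleneck is the only obstruction, and they identify the capacity of an edge. If $1/2$ is in the support of $\lambda$, then for each $\eps\in(0,1)$ there is $c>0$ such that for all large $k$
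\begin{equation}\label{eq:main}
M\Big((1-\eps)\frac k2\Big)-e^{-ck^d}\ \le\ \sup_\mu\Int_\mu\ \le\ M\Big((1+\eps)\frac k2\Big)+e^{-ck^d},
\end{equation}
the supremum being over all Markov fields of range $k$. No design is needed to reach the lower bound. If each pattern on a cube of side $k+1$ is allowed independently with probability $|\mathcal A|^{-1/2}$, then with probability tending to one every measure of maximal entropy on the resulting shift of finite type reaches it.

From \eqref{eq:main} we obtain in Theorem \ref{thm:rates} the cost of locality, $\Delta_d(k)=I_{\max}-\sup_\mu\Int_\mu$. For the uniform weights,
\begin{equation}\label{eq:rates}
\Delta_1(k)\sim\frac1{2k},\qquad
\Delta_2(k)=e^{-\Theta(k^{4/3})},\qquad
\Delta_d(k)=e^{-\Theta(k^d)}\quad(d\ge3).
\end{equation}
For the neural weights the only change is that $\Delta_1(k)\sim\pi^2/(24k^2)$. Thus three is the first dimension in which the cost is exponentially small in the number of neighbors of a site. Theorem \ref{thm:top} gives the same orders for the topological intricacy of shifts of finite type when $d\ge2$. Formula \eqref{eq:rates} also says how closely a stationary code with constraints of range $k$ can approach the Shannon limit of the channel that erases half of its symbols (Remark \ref{rem:coding}).

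Several ingredients have precedents. Random shifts of finite type are due to McGoff \cite{McG} and McGoff and Pavlov \cite{MP}, from whom we take the use of periodic points and of pointers to repeated patterns. Counting pairs of codewords according to where they differ is classical for trellis codes \cite{Vit}, and on the line there is an exact analysis of random linear streaming codes over large fields \cite{Su}. Second moments of random tensor networks are known to give Ising models and minimum cuts \cite{HNQ}. Closest in spirit is the work of Gullans, Krastanov, Huse, Jiang, and Flammia \cite{GKH} on erasures in random quantum circuits. They found, by simulation and by a heuristic of Imry--Ma type \cite{IM}, that dimension two is marginal. The exponents $4/3$ and $d$ go back to the matching theorems of Leighton and Shor \cite{LS} and Shor and Yukich \cite{SY}, and we quote the planar estimate in the form given by Ding and Wirth \cite{DW}. What is new here is \eqref{eq:main} and its consequences: an upper bound with the sharp capacity for \emph{every} Markov field, and a matching lower bound for a single translation-invariant rule on a fixed alphabet. The lower bound requires control of repeated patterns in boxes of side $e^{ck^d}$.

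\subsection{Terminology and notation}
The alphabet $\mathcal A$ has $r\ge2$ symbols. Entropies and $\log$ are to the base $r$, and $\ln$ is the natural logarithm. We write $\Lambda_L=\{0,\dots,L-1\}^d$, or just $\Lambda$. For a shift-invariant measure $\mu$ with entropy $h$, we abbreviate $H_\mu(x_W)$ to $H(W)$ and $I_\mu(x_W;x_{W'})$ to $I(W;W')$. We put $W^c=\Z^d\setminus W$ and $W^+=W+\{-k,\dots,k\}^d$. Positive constants $c,C$ may change from line to line and never depend on $k$, $J$, $L$, or $\mu$.

A \emph{Markov field of range $k$} is a shift-invariant measure under which, for every finite $W$, the patterns on $W$ and on $(W^+)^c$ are conditionally independent given the pattern on $W^+\setminus W$. Full support is not assumed. For $d=1$ this class contains the $k$-step Markov measures.

Let $Q=\{0,\dots,k\}^d$. The \emph{window} of $x$ at $v$ is the pattern $x_{v+Q}$, regarded as an element of $\mathcal A^Q$. For $\omega\subset\mathcal A^Q$, the set $X_\omega$ of points all of whose windows lie in $\omega$ is a \emph{shift of finite type of range $k$}. By the Lanford--Ruelle theorem (see \cite[Chapter 4]{Ru}), under a measure of maximal entropy on $X_\omega$ the pattern on a finite set, given the pattern outside it, is uniformly distributed over the admissible completions. Such a measure is therefore a Markov field of range $k$.

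Under $\E_p$ the set $S\subset\Lambda$ contains each site independently with probability $p$, and $\E_\lambda=\int\E_p\,d\lambda(p)$. To $S$ we attach the field $\xi$ that equals $1$ on $\Lambda\setminus S$, $-1$ on $S$, and $0$ outside $\Lambda$. We write $\xi(V)=\sum_{v\in V}\xi_v$ and $\langle\xi,\varphi\rangle=\sum_v\xi_v\varphi(v)$. Finally, $\|\nabla\varphi\|_1$ is the sum of $|\varphi(u)-\varphi(v)|$ over nearest-neighbor edges, so that $\|\nabla1_V\|_1=|\partial V|$.

\section{Intricacy and minimum cuts}

We begin with the elementary properties of the two sides of \eqref{eq:main}. The average sample complexity of $\mu$ at density $p$ is $a(p)=\lim_L\E_pH(S)/|\Lambda|$, which exists by subadditivity. Thus
\begin{equation}\label{eq:profile}
\Int_\mu=\int\big(a(p)+a(1-p)-h\big)\,d\lambda(p)=2\int a(p)\,d\lambda(p)-h .
\end{equation}
Since $a(p)\le\min\{p,h\}$, we have the bound of Buzzi and Zambotti,
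\begin{equation}\label{eq:trivial}
a(p)+a(1-p)-h\le\min\{a(p),a(1-p),1-h\}\le\min\{p,1-p,h,1-h\}.
\end{equation}

\begin{lemma}\label{lem:area}
Let $\mu$ be a Markov field of range $k$. For every finite $W$,
\begin{equation}\label{eq:area}
0\le H(W)-h|W|\le I(W;W^c)=I(W;W^+\setminus W)\le|W^+\setminus W|,
\end{equation}
and for every box $\Lambda=\Lambda_L$,
\begin{equation}\label{eq:box}
\E_pH(S)-|\Lambda^+\setminus\Lambda|\le a(p)|\Lambda|\le\E_pH(S).
\end{equation}
\end{lemma}

\begin{proof}
The entropy $h$ is the conditional entropy of a symbol given its lexicographic past. The chain rule in lexicographic order therefore gives $H(W\mid W^c)\le h|W|\le H(W)$. With the Markov property this proves \eqref{eq:area}. For \eqref{eq:box}, tile a large box by translates $\Lambda^i$ of $\Lambda$. For every subset $S$ of the large box,
\[
\sum_iH\big(S\cap\Lambda^i\mid(\Lambda^i)^c\big)\le H(S)\le\sum_iH(S\cap\Lambda^i),
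\]
and corresponding terms differ by at most $I(\Lambda;\Lambda^c)$.
\end{proof}

\begin{definition}
For $S\subset\Lambda$ and $J>0$ the \emph{gain} is
\[
G_\Lambda(S,J)=\max_{V\subset\Lambda}\big(\xi(V)-J|\partial V|\big)\ge0 .
\]
We put
\[
g(p,J)=\lim_{L\to\infty}\frac{\E_pG_\Lambda(S,J)}{|\Lambda|},\qquad
m(p,J)=1-p-g(p,J),\qquad
\delta(p,J)=\min\{p,1-p\}-m(p,J).
\]
\end{definition}

The minimum in \eqref{eq:cut} equals $|\Lambda\setminus S|-G_\Lambda(S,J)$. Hence
\begin{equation}\label{eq:M}
M(J)=\int m(p,J)\,d\lambda(p)=\frac12-\int g(p,J)\,d\lambda(p)=I_{\max}-\int\delta(p,J)\,d\lambda(p).
\end{equation}

We will often cut $\Z^d$ into \emph{blocks} $[i]=bi+\Lambda_b$, $i\in\Z^d$, of some side $b$ that divides $L$. For $B\subset\Z^d$ let $[B]=\bigcup_{i\in B}[i]$. A bar denotes averaging over blocks. Averaging one coordinate at a time shows that $\|\varphi-\bar\varphi\|_1\le b\|\nabla\varphi\|_1$ for finitely supported $\varphi$. So for every bounded $\zeta$,
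\begin{equation}\label{eq:poincare}
|\langle\zeta-\bar\zeta,\varphi\rangle|=|\langle\zeta,\varphi-\bar\varphi\rangle|\le b\,\|\zeta\|_\infty\|\nabla\varphi\|_1 .
\end{equation}
Given $p$ and $\eta>0$, call a block of $\Lambda$ \emph{bad} if $|\bar\xi-(1-2p)|>\eta$ on it, and let $U$ be the number of sites in bad blocks. By Hoeffding's inequality,
\begin{equation}\label{eq:bad}
\E_pU\le2e^{-\eta^2b^d/2}|\Lambda| .
\end{equation}

\begin{lemma}\label{lem:cut}
The limit defining $g$ exists, and the following properties hold.
\begin{enumerate}
\item For every $L$, $\ 0\le g(p,J)-\E_pG_\Lambda(S,J)/|\Lambda|\le2dJ/L$.
\item We have $\delta(p,J)=g(\max\{p,1-p\},J)$. This function is nonincreasing in $J$, is $2$-Lipschitz in $p$, and is largest at $p=1/2$.
\item For every positive integer $b\le J$, $\ \delta(p,J)\le\min\{b^{-d/2},\,e^{-(2p-1)^2b^d/2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
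If $\Lambda'$ is tiled by translates $\Lambda^i$ of $\Lambda$, then joining optimal sets, or cutting an optimal set into pieces, gives
\[
\sum_iG_{\Lambda^i}\le G_{\Lambda'}\le\sum_i\big(G_{\Lambda^i}+J|\partial\Lambda|\big).
\]
Comparing the sides $L$ and $L'$ with $LL'$ shows that the limit exists and proves (1).

Replacing $S$ and $V$ by their complements in $\Lambda$ changes the cost in \eqref{eq:cut} by at most $J|\partial\Lambda|$, so $m(p,J)=m(1-p,J)$. Adding a site to $S$ lowers the gain by an amount between $0$ and $2$. This proves (2).

For (3) we may take $p\ge1/2$. By \eqref{eq:poincare}, $\xi(V)-J|\partial V|\le\bar\xi(V)$, so $g(p,J)\le\E_p\max\{\bar\xi_0,0\}$. Here $\bar\xi_0$ is an average of $b^d$ independent signs of mean $1-2p\le0$. The two bounds follow from its variance and from Hoeffding's inequality.
\end{proof}

\section{Intricacy is at most the minimum cut}

\begin{theorem}\label{thm:upper}
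Suppose that $1/2$ is in the support of $\lambda$, and let $\eps>0$. There is $c>0$ such that for all large $k$ every Markov field $\mu$ of range $k$ satisfies
\[
\Int_\mu\le M\big((1+\eps)k/2\big)+e^{-ck^d}.
\]
\end{theorem}

The idea of the proof is that each region $W$ gives an upper bound for $I(S;\Lambda\setminus S)$ in which $I(W;W^c)$ plays the part of the perimeter. For a smooth region, \eqref{eq:area} bounds $I(W;W^c)$ by about $k|\partial W|$, which is twice too large. But a boundary layer must also produce fresh entropy at rate $h$, so only the fraction $1-h$ of it is available for passing information along. We show that this holds on average over a family of parallel layers.

\begin{lemma}\label{lem:cutbound}
For every $S\subset\Lambda$ and every finite $W\subset\Z^d$,
\[
I(S;\Lambda\setminus S)\le|\Lambda\setminus S|-\xi(W)+I(W;W^c).
\]
\end{lemma}

\begin{proof}
Let $T=\Lambda\setminus S$. Deleting a site from $S$ or from $T$ lowers the mutual information by at most $1$. Delete $S\cap W$ and $T\setminus W$, which together have $|T|-\xi(W)$ sites. What remains is $I(S\setminus W;T\cap W)\le I(W;W^c)$.
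\end{proof}

\begin{lemma}\label{lem:smooth}
Let $V$ be finite and $n\ge1$. There is a random set $W\subset V+[-2n^2k,2n^2k]^d$ such that $\varphi(v)=\PP(v\in W)-1_V(v)$ satisfies
\[
\|\nabla\varphi\|_1\le C_0|\partial V|,\qquad\|\varphi\|_1\le C_0n^2k|\partial V|,
\]
and $\E|W^+\setminus W|\le C_0k|\partial V|$, where $C_0$ depends only on $d$. Moreover, for every Markov field of range $k$,
\[
\E\,I(W;W^c)\le\Big(1-h+\frac1n\Big)\Big(1+\frac2n\Big)^dk\,|\partial V| .
\]
\end{lemma}

\begin{proof}
Let $\ell=n^2k$, and let $f$ be the convolution of $1_V$ with the uniform distribution on $\Lambda_\ell$. For $0\le j\le n$ and $1\le s\le d$ put
\[
f_j(v)=\max_{|w-v|_\infty\le jk}f(w),\qquad
\psi_s(v)=\max_{|w-v|_\infty\le nk}|f(w+e_s)-f(w)| .
\]
The number $\ell^d\psi_s(v)$ is at most the number of edges of $\partial V$ of direction $s$ whose lower endpoints lie in the translate by $v$ of a fixed cube of side $\ell+2nk$. Hence
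\begin{equation}\label{eq:psi}
\sum_{v}\sum_s\psi_s(v)\le(1+2/n)^d|\partial V| .
\end{equation}
Also
\begin{equation}\label{eq:fj}
0\le f_j(v)-f(v)\le jk\sum_s\psi_s(v),\qquad|f_j(v+e_s)-f_j(v)|\le\psi_s(v).
\end{equation}

Choose $t$ uniformly in $(0,1)$ and let $W_j=\{f_j>t\}$. Then $W_{j+1}=W_j^+$, $\PP(v\in W_j)=f_j(v)$, and
\begin{equation}\label{eq:layers}
\E|W_j\setminus W_0|\le jk(1+2/n)^d|\partial V| .
\end{equation}
Let $W=W_j$, with $j$ uniform in $\{0,\dots,n-1\}$ and independent of $t$. The first three estimates follow from \eqref{eq:psi}, \eqref{eq:fj}, \eqref{eq:layers}, and $\|f-1_V\|_1\le\ell|\partial V|$.

For the last one, write $F_j=H(W_j)-h|W_j|$. By \eqref{eq:area},
\[
I(W_j;W_j^c)=H(W_j)+H(W_{j+1}\setminus W_j)-H(W_{j+1})\le(1-h)|W_{j+1}\setminus W_j|+F_j-F_{j+1},
\]
while $F_n\ge0$ and $F_0\le|W_1\setminus W_0|$. Summing gives
\[
\sum_{j=0}^{n-1}I(W_j;W_j^c)\le(1-h)|W_n\setminus W_0|+|W_1\setminus W_0| .
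\]
Divide by $n$ and apply \eqref{eq:layers}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $J=(1+\eps)k/2$. Choose $n$ large and then $\eta>0$ small so that
\begin{equation}\label{eq:choice}
\Big(\frac12+\eta+\frac1n\Big)\Big(1+\frac2n\Big)^d+C_0\eta+2C_0n^2\eta\le\frac{1+\eps}2 .
\end{equation}
If $h<1/2-\eta$, then $\Int_\mu\le\int\min\{p,1-p,1/2-\eta\}\,d\lambda(p)$ by \eqref{eq:trivial}. This constant is less than $I_{\max}$, because $1/2$ is in the support of $\lambda$, whereas $M(J)\to I_{\max}$ by Lemma \ref{lem:cut}(3). So we may assume that $h\ge1/2-\eta$. It is enough to show that, uniformly in $p$,
\begin{equation}\label{eq:pointwise}
a(p)+a(1-p)-h\le m(p,J)+e^{-ck^d}.
\end{equation}
For $|1-2p|\ge\eta$ this follows from \eqref{eq:trivial} and Lemma \ref{lem:cut}(3).

Let $|1-2p|<\eta$, and use blocks of side $b=\lfloor\eta k\rfloor$. Given $S$, let $V$ attain $G_\Lambda(S,J)$, and take $W$ and $\varphi$ from Lemma \ref{lem:smooth}. Off the bad blocks we have $|\bar\xi|\le2\eta$, and everywhere $|\bar\xi\varphi|\le1$. So by \eqref{eq:poincare},
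\[
|\E\xi(W)-\xi(V)|=|\langle\xi,\varphi\rangle|\le b\|\nabla\varphi\|_1+2\eta\|\varphi\|_1+U .
\]
Averaging Lemma \ref{lem:cutbound} over $W$ and using \eqref{eq:choice}, we find
\[
I(S;\Lambda\setminus S)\le|\Lambda\setminus S|-\xi(V)+J|\partial V|+U=|\Lambda\setminus S|-G_\Lambda(S,J)+U .
\]
Apply $\E_p$, divide by $|\Lambda|$, and let $L\to\infty$ through multiples of $b$. With \eqref{eq:bad} this gives \eqref{eq:pointwise}.
\end{proof}

\section{Random shifts of finite type attain the minimum cut}

In this section $\omega\subset\mathcal A^Q$ contains each pattern independently with probability $r^{-1/2}$.

\begin{theorem}\label{thm:lower}
Let $0<\eps<1$. There is $c>0$ such that, with probability tending to $1$ as $k\to\infty$, the shift $X_\omega$ is nonempty and each of its measures of maximal entropy $\mu$ satisfies
\[
\Int_\mu\ge M\big((1-\eps)k/2\big)-e^{-ck^d}.
\]
\end{theorem}

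The idea of the proof is to count the pairs of admissible patterns that agree on $S$. If two such patterns differ on a region $V$, each site of $V\setminus S$ contributes a factor $r$ and each window meeting $V$ contributes a factor $r^{-1/2}$. The total exponent is about half of $\xi(V)-(k/2)|\partial V|$. The difficulty is that the same rule is used everywhere, so that a window which occurs twice is paid for only once. We deal with this by recording repetitions on blocks that are small compared with $Q$, yet large enough to pay for the record.

Put $\eta=\eps/4$, and fix $n\ge2$ large enough for Lemma \ref{lem:mink} below. Use blocks of side $b=\lfloor k/(n+1)\rfloor$, so that $(n+1)b\le k<(n+2)b$ for large $k$. Let $P=\{1,\dots,n\}^d$. Then
\begin{equation}\label{eq:cover}
v\in[i]\quad\text{implies}\quad[i+P]\subset v+Q .
\end{equation}
Throughout this section $\Lambda$ has side $L=b\lceil e^{c_0k^d}\rceil$, where $c_0>0$ is so small that
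\begin{equation}\label{eq:size}
|\Lambda|^6\,r^{-\eta b^d/(4d)}\longrightarrow0\quad\text{as }k\to\infty .
\end{equation}
The first lemma is a quantitative form of the lower bound for entropy in \cite{MP}.

\begin{lemma}\label{lem:entropy}
With probability tending to $1$, $X_\omega$ is nonempty and $\htop(X_\omega)\ge1/2-Ck/L$.
\end{lemma}

\begin{proof}
Identify the $L\Z^d$-periodic points with the patterns on the torus $(\Z/L\Z)^d$. Call such a point \emph{simple} if its $|\Lambda|$ windows are distinct. For $t\ne0$ in the torus, the equations $x_w=x_{w+t}$, $w\in v+Q$, contain no cycle, since for $L>2k$ no coset of a nontrivial subgroup fits in $v+Q$. So they hold for a fraction $r^{-|Q|}$ of the points, and all but a fraction $|\Lambda|^2r^{-|Q|}=o(1)$ of the points are simple. The number $Z$ of simple points in $X_\omega$ thus has mean $(1-o(1))r^{|\Lambda|/2}$.

Fix a simple $x$. For a simple $y$, let $R$ index the blocks of the torus that contain a position at which the window of $y$ is also a window of $x$. For each $i\in R$ record one such position and the matching position in $x$; there are at most $|\Lambda|^2$ choices. By \eqref{eq:cover} the record determines $y$ on $[R+P]$, so at most $r^{|\Lambda|-b^d|R|}$ points $y$ have a given record. Each has at least $|\Lambda|-b^d|R|$ windows that do not occur in $x$. Hence, by \eqref{eq:size},
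\[
\E[Z\mid x\in X_\omega]\le r^{|\Lambda|/2}\big(1+|\Lambda|^2r^{-b^d/2}\big)^{|\Lambda|}=(1+o(1))\,\E Z .
\]
So $\E Z^2\le(1+o(1))(\E Z)^2$, and $Z\ge r^{|\Lambda|/2-1}$ with probability tending to $1$.

Let $F$ be the set of sites having some coordinate in $\{0,\dots,k-1\}$ modulo $L$. At least $Zr^{-dkL^{d-1}}$ of our periodic points agree on $F$. The complement of $F$ is a union of cubes, and no translate of $Q$ meets two of them. We may therefore fill each cube from any one of these points and obtain a point of $X_\omega$. Thus $|\Lambda|\,\htop(X_\omega)\ge\log Z-dkL^{d-1}$.
\end{proof}

Let $\Pi_\omega(S)$ be the number of pairs $(x,y)$ of patterns on $\Lambda$ that agree on $S$ and have all their windows in $\omega$. For finite $B\subset\Z^d$ let $D(B)=|B-P|-|B|$, and define
\[
\Gamma(S)=\max_{B\subset\Lambda_{L/b}}\Big(\xi([B])-(1-\eta)\,b^dD(B)\Big).
\]
If $\partial_sB$ is the set of edges of $\partial B$ of direction $s$, then
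\begin{equation}\label{eq:step}
|B+\{0,e_s\}|-|B|=|\partial_sB|/2 .
\end{equation}
In particular $D(B)\ge|\partial B|/(2d)$.

\begin{lemma}\label{lem:pairs}
For large $k$ and every $S\subset\Lambda$,
\[
\log\E_\omega\Pi_\omega(S)\le\frac{|\Lambda|}2+\frac{\Gamma(S)}2+CkL^{d-1}.
\]
\end{lemma}

\begin{proof}
The expectation is the sum of $r^{-\nu(x,y)/2}$ over all pairs with $x_S=y_S$, where $\nu(x,y)$ is the number of distinct windows that occur in $x$ or in $y$. We sort the pairs into types, and for each type we bound the number of pairs from above and $\nu$ from below.

Let $A=\{0,\dots,L/b-n-3\}^d$, so that $v+Q\subset\Lambda$ for all $v\in[A]$. Call a window of $x$ or $y$ \emph{old} if it occurs, in $x$ or in $y$, at a lexicographically earlier position. Let $R_x$ be the set of $i\in A$ such that $x$ has an old window at some position in $[i]$. For each $i\in R_x$ choose a \emph{pointer}: one such position, an earlier position where the same window occurs, and the name of the pattern in which it occurs there. There are at most $2|\Lambda|^2$ possible pointers. Define $R_y$ and its pointers in the same way, and let $R=R_x\cup R_y$. Finally, let
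\[
B=\{j:x_{[j]}\ne y_{[j]}\}\setminus\big((R_x+P)\cap(R_y+P)\big).
\]
The \emph{type} of $(x,y)$ consists of $R_x$, $R_y$, the pointers, and $B$.

To count the pairs of a given type, reveal $(x_w,y_w)$ in lexicographic order, and suppose that $w\in[j]$. By \eqref{eq:cover}, if $j\in R_x+P$ then $x_w$ is a copy of a specified symbol that has already been revealed, and likewise for $y$. If $j$ is in neither of $R_x+P$ and $R_y+P$, there are at most $r^2$ possibilities when $w\in[B]\setminus S$ and at most $r$ otherwise. If $j$ is in exactly one of them, these numbers are divided by $r$. If $j$ is in both, there is at most one possibility. Since $|R+P|\ge|R|$, the number of pairs of the given type is at most
\begin{equation}\label{eq:count}
r^{\,|\Lambda|+|[B]\setminus S|-b^d|R|}.
\end{equation}

To estimate $\nu$, count each window at the first position where it occurs. Let $v\in[i]$ with $i\in A$. If $i\notin R$, neither window at $v$ is old, so $v$ contributes at least $1$. It contributes $2$ if moreover $i\in B-P$, since then the two windows differ, by \eqref{eq:cover}. If $i\in R\cap(B-P)$, then $i\notin R_x\cap R_y$ by the definition of $B$, so $v$ contributes at least $1$. Hence
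\begin{equation}\label{eq:nu}
\nu(x,y)\ge b^d\big(|A|-|R|+|(B-P)\cap A|\big)\ge|\Lambda|-b^d|R|+b^d|B-P|-CkL^{d-1}.
\end{equation}

Now $|[B]\setminus S|-b^d|B-P|/2=\big(\xi([B])-b^dD(B)\big)/2$. By \eqref{eq:count} and \eqref{eq:nu}, a type contributes at most
\[
r^{\,|\Lambda|/2+\Gamma(S)/2+CkL^{d-1}}\cdot r^{-b^d|R|/2}\cdot r^{-\eta b^d|\partial B|/(4d)} .
\]
The second factor, summed over $R_x$, $R_y$, and the pointers, gives at most $(1+9|\Lambda|^4r^{-b^d/2})^{|\Lambda|}$. Since $B$ is determined by $\partial B$, the third factor, summed over $B$, gives at most $(1+r^{-\eta b^d/(4d)})^{2d|\Lambda|}$. Both bounds tend to $1$, by \eqref{eq:size}.
\end{proof}

Next we convert $D(B)$ into an ordinary perimeter without losing a constant factor.

\begin{lemma}\label{lem:mink}
If $n$ is large enough in terms of $\eta$ and $d$, then every finite $B\subset\Z^d$ is contained in a set $B'$ such that
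\[
|B'\setminus B|\le D(B)\qquad\text{and}\qquad(1-\eta)\,\frac{n+2}2\,|\partial B'|\le D(B).
\]
\end{lemma}

\begin{proof}
Let $B_0=B$ and $B_{t+1}=B_t+\{0,e_{s_t}\}$, where the directions $s_t$ are independent and uniform. Stop at the first time $\tau$ at which some direction has been used $n-1$ times. Then $B_\tau$ lies in a translate of $B-P$, so $|B_t\setminus B|\le D(B)$ for $t\le\tau$. By \eqref{eq:step},
\[
D(B)\ge\E|B_\tau\setminus B|=\frac1{2d}\,\E\sum_{t<\tau}|\partial B_t|\ge\frac{\E\tau}{2d}\,|\partial B'|,
\]
where $B'$ has the least perimeter among the possible sets $B_t$ with $t<\tau$. By the law of large numbers, $\E\tau/(dn)\to1$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $J=(1-\eps)k/2$. We show first that, for every $p$ and $S$,
\begin{equation}\label{eq:Gamma}
\Gamma(S)\le G_\Lambda(S,J)+U .
\end{equation}
If $1-2p\le-\eta$, then $\bar\xi\le0$ off the bad blocks, and so $\Gamma(S)\le U$. Otherwise $\bar\xi\ge-2\eta$ off the bad blocks. Given $B$, take $B'$ from Lemma \ref{lem:mink} and let $V=[B']\cap\Lambda$. Then
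\[
\xi([B])=\xi(V)-\xi([B'\setminus B])\le\xi(V)+2\eta b^dD(B)+U .
\]
Intersecting with a box does not increase the number of intervals in which a set meets a coordinate line, so $|\partial V|\le b^{d-1}|\partial B'|$. Therefore $b^dD(B)\ge(1-\eta)(k/2)|\partial V|$. Since $(1-3\eta)(1-\eta)\ge1-\eps$, this proves \eqref{eq:Gamma}.

By Lemma \ref{lem:pairs} and Markov's inequality, with probability at least $1-r^{-k}$ the rule $\omega$ satisfies
\[
\E_\lambda\big[\Pi_\omega(S)\,r^{-\Gamma(S)/2}\big]\le r^{\,|\Lambda|/2+CkL^{d-1}} .
\]
Fix such an $\omega$ for which the conclusion of Lemma \ref{lem:entropy} also holds. Jensen's inequality, \eqref{eq:Gamma}, \eqref{eq:bad}, and Lemma \ref{lem:cut}(1) give
\begin{equation}\label{eq:logpairs}
\frac2{|\Lambda|}\,\E_\lambda\log\Pi_\omega(S)\le1+\int g(p,J)\,d\lambda(p)+2e^{-\eta^2b^d/2}+\frac{Ck}L .
\end{equation}

Let $\mu$ be a measure of maximal entropy on $X_\omega$. Take two samples of $x_\Lambda$ that agree on $S$ and are conditionally independent given $x_S$. The pair has entropy $2H(\Lambda)-H(S)$ and takes at most $\Pi_\omega(S)$ values. Thus $H(S)\ge2h|\Lambda|-\log\Pi_\omega(S)$. As $\mu$ is a Markov field of range $k$, \eqref{eq:profile} and \eqref{eq:box} yield
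\[
\Int_\mu\ge3h-\frac2{|\Lambda|}\,\E_\lambda\log\Pi_\omega(S)-\frac{Ck}L .
\]
Insert $h\ge1/2-Ck/L$ and \eqref{eq:logpairs}, and recall that $L\ge e^{c_0k^d}$. We get
\[
\Int_\mu\ge\frac12-\int g(p,J)\,d\lambda(p)-e^{-ck^d}=M(J)-e^{-ck^d}.\qedhere
\]
\end{proof}

\section{The cost of locality in each dimension}

Recall that $\Delta_d(k)=I_{\max}-\sup_\mu\Int_\mu$, where $\mu$ runs over the Markov fields of range $k$ on $\mathcal A^{\Z^d}$.

\begin{theorem}\label{thm:rates}
Fix the alphabet, and use either the uniform or the neural weights.
\begin{enumerate}
\item As $k\to\infty$, $\Delta_1(k)\sim1/(2k)$ for the uniform weights and $\Delta_1(k)\sim\pi^2/(24k^2)$ for the neural weights.
\item For large $k$, $\ e^{-Ck^{4/3}}\le\Delta_2(k)\le e^{-ck^{4/3}}$.
\item For $d\ge3$ and large $k$, $\ e^{-Ck^d}\le\Delta_d(k)\le e^{-ck^d}$.
\end{enumerate}
\end{theorem}

Statement (1) remains true if the supremum is restricted to $k$-step Markov measures, as in \cite{PW}, because the ergodic measures of maximal entropy of $X_\omega$ are of this kind. To prove the theorem we estimate $\delta(p,J)$ separately on the line, in the plane, and in higher dimensions.

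\begin{proposition}\label{prop:line}
Let $d=1$, let $K=2J$ be a positive integer, and let $t=|1-2p|$. Then $\delta(1/2,J)=1/(2K+2)$, and for $0<t<1$
\[
\delta(p,J)=\frac{t}{\big(\frac{1+t}{1-t}\big)^{K+1}-1}.
\]
\end{proposition}

\begin{proof}
Consider the part of the cost in \eqref{eq:cut} that comes from the sites and edges to the left of the site $s$. Let $u_s$ be its minimum given $s\in V$, and $w_s$ its minimum given $s\notin V$. Then $u_0=J$, $w_0=0$, and inductively $|u_s-w_s|\le J$ and
\[
(u_{s+1},w_{s+1})=
\begin{cases}
\big(\min\{u_s+1,w_s+J\},\ w_s\big)&\text{if }s\in S,\\
\big(u_s,\ \min\{w_s+1,u_s+J\}\big)&\text{if }s\notin S.
\end{cases}
\]
So $u_s-w_s$ is a random walk on $\{-J,-J+1,\dots,J\}$ that steps up with probability $p$ and down with probability $1-p$, steps out of the range being suppressed. With $\rho=(1-p)/p$, its stationary probability of being at $J$ is $(1+\rho+\dots+\rho^K)^{-1}$. The minimum cut is within $J$ of $u_L$, and $u_s$ increases, by $1$, exactly when the walk steps up. For $0<p\le1/2$ this gives
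\[
\delta(p,J)=p-m(p,J)=\frac p{1+\rho+\dots+\rho^K},
\]
which is the stated formula. The case $p>1/2$ follows by symmetry.
\end{proof}

In the plane we rely on the following result of Ding and Wirth \cite[Sections 1 and 2.4]{DW}, which they trace to the work of Leighton, Shor, and Talagrand.

\begin{theorem}\label{thm:DW}
Let $z_v$, $v\in\Z^2$, be independent standard Gaussian variables, and let $\mathscr R_N$ be the maximum of $z(V)/|\partial V|$ over nonempty $V\subset\Lambda_N$. For large $N$ and all $u>0$,
\[
\E\mathscr R_N\ge c(\ln N)^{3/4}\qquad\text{and}\qquad\PP\big(\mathscr R_N>C(\ln N)^{3/4}+u\big)\le2e^{-u^2/2}.
\]
\end{theorem}

The tail bound is stated in \cite{DW} for simply connected sets, and it is shown there that the maximum of $|z(V)|/|\partial V|$ is the same over all connected sets. It is then the same over all sets, because $z(V)$ and $|\partial V|$ both add over components.

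\begin{proposition}\label{prop:plane}
For $d=2$ and large $J$, $\ e^{-CJ^{4/3}}\le g(1/2,J)\le e^{-cJ^{4/3}}$.
\end{proposition}

\begin{proof}
For the upper bound, realize $\xi_v$ as the sign of $z_v$, so that $\xi_v=\sqrt{\pi/2}\,\E[z_v\mid\xi]$. By Jensen's inequality and $|\partial V|\le4|\Lambda|$,
\[
\E_{1/2}G_\Lambda(S,J)\le4|\Lambda|\,\E\max\big\{\sqrt{\pi/2}\,\mathscr R_L-J,\,0\big\}.
\]
Take $L=\lfloor e^{c_1J^{4/3}}\rfloor$ with $c_1$ small. By Theorem \ref{thm:DW} the right side is at most $C|\Lambda|e^{-cJ^2}$. Lemma \ref{lem:cut}(1) now gives $g(1/2,J)\le Ce^{-cJ^2}+4J/L$.

For the lower bound, choose $N=\lceil e^{C_1J^{4/3}}\rceil$ with $C_1$ so large that $\E\mathscr R_N\ge J+2$. Let $b=N^5$ and $L=Nb$. The variables $\zeta_i=\xi([i])/b$, $i\in\Lambda_N$, are independent normalized sums of $b^2$ signs. By the Berry--Esseen theorem and Chebyshev's inequality, their distribution function differs from the Gaussian one at $t$ by at most $C\min\{b^{-1},t^{-2}\}$. Under the quantile coupling, therefore, $\E|\zeta_i-z_i|\le Cb^{-1/2}$. Since $|\partial[B]|=b|\partial B|$,
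\[
\E\max_{\emptyset\ne B\subset\Lambda_N}\frac{\xi([B])}{|\partial[B]|}\ge\E\mathscr R_N-CN^2b^{-1/2}\ge J+1 .
\]
The gain is at least the amount by which this maximum exceeds $J$. So $\E_{1/2}G_\Lambda(S,J)\ge1$, and $g(1/2,J)\ge L^{-2}=N^{-12}$.
\end{proof}

\begin{proposition}\label{prop:space}
For $d\ge3$ and large $J$, $\ g(1/2,J)\le e^{-cJ^d}$.
\end{proposition}

\begin{proof}
Let $L=2^s$, and let $\xi^{(j)}$ be the average of $\xi$ over blocks of side $2^j$. By Hoeffding's inequality and a union bound, with probability at least $1-1/L$ we have
\[
\|\xi^{(j)}\|_\infty\le\min\big\{1,\,C2^{-jd/2}\sqrt{\ln L}\big\}\qquad(0\le j\le s).
\]
Write $\xi=\xi^{(s)}+\sum_{j<s}(\xi^{(j)}-\xi^{(j+1)})$. Use $|V|\le L|\partial V|$ for the first term and \eqref{eq:poincare} for the others. On the above event, every $V\subset\Lambda$ satisfies
\[
\xi(V)\le|\partial V|\sum_{j=0}^s2^{j+1}\|\xi^{(j)}\|_\infty\le C_2(\ln L)^{1/d}|\partial V|,
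\]
because $d>2$. Take the largest $s$ for which $C_2(\ln L)^{1/d}\le J$. Then the gain vanishes with probability at least $1-1/L$, and it never exceeds $|\Lambda|$. By Lemma \ref{lem:cut}(1), $g(1/2,J)\le(1+2dJ)/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
By Theorems \ref{thm:upper} and \ref{thm:lower} and Equation \eqref{eq:M},
\[
\int\delta\big(p,(1+\eps)k/2\big)\,d\lambda(p)-e^{-ck^d}\le\Delta_d(k)\le\int\delta\big(p,(1-\eps)k/2\big)\,d\lambda(p)+e^{-ck^d}.
\]
For $d=1$, Proposition \ref{prop:line}, the inequality $(1+t)/(1-t)\ge e^{2t}$, and dominated convergence give
\[
\int_0^1\delta(p,K/2)\,dp\sim\frac1{4K^2}\int_0^\infty\frac{u\,du}{e^u-1}=\frac{\pi^2}{24K^2}.
\]
Since $\delta$ is monotone in $J$ and $\eps$ is arbitrary, (1) follows for both systems of weights.

By Lemma \ref{lem:cut}(2), for both systems of weights,
\[
\tfrac12\,g(1/2,J)^2\le\int\delta(p,J)\,d\lambda(p)\le g(1/2,J).
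\]
So Propositions \ref{prop:plane} and \ref{prop:space} give (2) and the upper bound in (3).

For the lower bound in (3), take $\Lambda$ of side $Ck$ with $|\Lambda^+\setminus\Lambda|\le|\Lambda|/8$, and let $p\in[1/3,2/3]$. If $h>3/4$, the left side of \eqref{eq:trivial} is at most $\min\{p,1-p\}-1/12$. If $h\le3/4$, then $H(\Lambda)\le7|\Lambda|/8$ by \eqref{eq:area}. Considering the event $S=\Lambda$ in \eqref{eq:box}, we get $a(p)\le p-3^{-|\Lambda|}/8$, and likewise for $1-p$. In either case
\[
\Int_\mu\le I_{\max}-\lambda([1/3,2/3])\,3^{-|\Lambda|}/8 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:coding}
Regard $\mu$ as a stationary code of rate $h$, sent through the channel that erases each symbol with probability $1/2$. The capacity is $1/2$ and the information transmitted per site is $a(1/2)$. For the uniform weights,
\[
\tfrac12-\Int_\mu=\big(\tfrac12-a(1/2)\big)+\big(h-a(1/2)\big).
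\]
The first term is the unused capacity, and the second is the uncertainty left at the receiver. Thus $\Delta_d(k)$ is the least possible sum of these two losses for a code of range $k$, linear or not.
\end{rem}

\section{Topological intricacy of shifts of finite type}

In this section the weights are uniform. For a nonempty subshift $X$, let $N(S)$ be the number of patterns that $X$ shows on $S$. Following \cite{PW}, and using the time-zero cover, put
\[
\Asc(X)=\lim_{L\to\infty}\frac{\E_{1/2}\log N(S)}{|\Lambda|},\qquad\Int(X)=2\Asc(X)-\htop(X).
\]
Let $\Delta_d^{\mathrm{top}}(k)$ be the minimum of $1/2-\Int(X)$ over the nonempty shifts of finite type of range $k$.

\begin{theorem}\label{thm:top}
The bounds in Theorem \ref{thm:rates}(2) and (3) hold also for $\Delta_d^{\mathrm{top}}(k)$. On the line,
\[
c/k^2\le\Delta_1^{\mathrm{top}}(k)\le(1+o(1))/(2k).
\]
\end{theorem}

The lower bounds do not follow from Theorem \ref{thm:upper}, because the patterns responsible for $N(S)$ may vary with $S$. We therefore look for patterns that serve two independent sets at once.

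\begin{proof}
If $\mu$ has maximal entropy on $X$, then $\Int(X)\ge\Int_\mu$. So the upper bounds follow from Theorem \ref{thm:lower}, as before.

Let $X$ have range $k$, and put $h=\htop(X)$ and $\gamma=1/2-\Int(X)$. If $X$ is the full shift, then $\gamma=1/2$. Otherwise $N(Q)\le r^{|Q|}-1$, and subadditivity over translates of $Q$ gives $\Int(X)\le\Asc(X)\le1/2-e^{-Ck^d}$. This settles $d\ge3$. In view of Propositions \ref{prop:line} and \ref{prop:plane}, it remains to prove that
\begin{equation}\label{eq:square}
\gamma\ge c\,g^2,\qquad\text{where }g=g(1/2,5C_0k)>0 .
\end{equation}

Let $\Lambda'=\Lambda+\{-3k,\dots,3k\}^d$, and let $\mathscr L$ be the set of patterns of $X$ on $\Lambda'$. Then $\log|\mathscr L|=(h+o(1))|\Lambda|$ as $L\to\infty$. For each $S\subset\Lambda$ choose $\mathscr L_S\subset\mathscr L$ containing exactly one extension of each pattern on $S$. For independent uniform $S$ and $S'$, the Cauchy--Schwarz and Jensen inequalities give
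\begin{equation}\label{eq:overlap}
\E|\mathscr L_S\cap\mathscr L_{S'}|=\sum_{x\in\mathscr L}\PP(x\in\mathscr L_S)^2\ge\frac{(\E N(S))^2}{|\mathscr L|}\ge r^{(\Int(X)-o(1))|\Lambda|}.
\end{equation}

Suppose that $W^+\subset\Lambda'$. There is a set $Y\subset\mathscr L_S\cap\mathscr L_{S'}$, of relative size at least $r^{-|W^+\setminus W|}$, whose elements agree on $W^+\setminus W$. Let $N_1$ and $N_2$ be the numbers of restrictions of elements of $Y$ to $W$ and to $\Lambda'\setminus W$. Any two such restrictions can be glued, so $N_1N_2\le|\mathscr L|$. An element of $Y$ is determined by its restriction to $S$, so $|Y|\le N_2r^{|S\cap W|}$. Similarly $|Y|\le N_1r^{|S'\setminus W|}$. Multiplying, we obtain
\begin{equation}\label{eq:Phi}
|\mathscr L_S\cap\mathscr L_{S'}|^2\le|\mathscr L|\,r^{\Phi},\qquad
\Phi=\min_{W^+\subset\Lambda'}\big(|S\cap W|+|S'\setminus W|+2|W^+\setminus W|\big).
\end{equation}

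To estimate $\E\Phi$, let $V$ attain $G_\Lambda(S,5C_0k)$, and take $W$ from Lemma \ref{lem:smooth} with $n=1$, independently of $S'$. The mean of $|S\cap W|+|S'\setminus W|$ over $S'$ is $(|\Lambda|-\xi(W))/2$. Therefore
\[
\E\Phi\le\tfrac12\,\E\big(|\Lambda|-\xi(V)+5C_0k|\partial V|\big)=\big(\tfrac12-\tfrac g2+o(1)\big)|\Lambda| .
\]
Changing one site of $S$ or $S'$ changes $\Phi$ by at most $1$. By the bounded differences inequality, for large $L$ the event $\Phi>(1/2-g/4)|\Lambda|$ has probability at most $r^{-cg^2|\Lambda|}$. On this event bound $|\mathscr L_S\cap\mathscr L_{S'}|$ by $|\mathscr L|$, and off it use \eqref{eq:Phi}. Comparison with \eqref{eq:overlap} gives
\[
\tfrac12-\gamma\le\max\big\{h-cg^2,\ \tfrac h2+\tfrac14-\tfrac g8\big\}.
\]
Since $\Asc(X)\le1/2$, we have $h\le1/2+\gamma$, and \eqref{eq:square} follows.
\end{proof}

\section{Questions}

\subsection{The constant in the plane}
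Does $k^{-4/3}\ln(1/\Delta_2(k))$ converge? By \eqref{eq:main} this is a question about the random field Ising model alone, and a limit could not depend on the alphabet. Cheng, Otto, and Palmieri \cite{COP} have found the leading constant in the analogue of Theorem \ref{thm:DW} for white noise and Euclidean perimeter.

\subsection{Topological intricacy on the line}
Theorem \ref{thm:top} leaves a gap between $k^{-2}$ and $k^{-1}$. A shift of finite type may contain patterns whose local entropy follows the fluctuations of $S$, although no single Markov measure can do so. Does this bring $\Delta_1^{\mathrm{top}}(k)$ down to order $k^{-2}$?

\subsection{Exact maximizers and explicit rules}
Our results are asymptotic in $k$, and they do not decide the conjectures of \cite{PW} on the number and the supports of the maximizers for a fixed $k$. Also, the random rule $\omega$ has a description of exponential length. Can the rates in \eqref{eq:rates} be reached by rules that are evaluated in time polynomial in $k$?

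\end{document}
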